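\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\parallel}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Lubrication without the thin-film hypothesis]{Lack of contact in a lubricated system without the thin-film hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rigid slider, free to move vertically, is pressed by a constant load towards a plane in horizontal motion. The lubricant obeys the full incompressible Navier--Stokes equations in two or three dimensions. We prove that if the lift computed from the Reynolds equation tends to $+\infty$ as the gap closes, then the gap has a positive lower bound, uniform in time, for every load, Reynolds number and initial state of finite energy. If that lift is bounded above, a heavy load closes the gap. For a smooth slider with a nondegenerate lowest point this gives a necessary and sufficient condition: the sign of one combination of third derivatives of the profile. This answers a question of Ciuperca and Tello. We also find the limiting film thickness under heavy loads, and sliders of class $C^k$, for any $k$, which touch the plane in finite time.
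\end{abstract}

\maketitle

{\small \underline{Key words}: lubricated systems, Navier--Stokes equations, fluid-rigid interaction, global solutions, stationary solutions.

\underline{A.M.S. subject classification}. 35Q30, 76D08, 74F10, 35B40.}

\section{Introduction}

A hydrodynamic bearing works because a moving surface drags the lubricant into a narrowing gap, where the pressure rises until it carries the load. This is usually explained with the Reynolds equation, which neglects the inertia of the fluid and the flow outside the gap. We prove it here from the Navier--Stokes equations.

Let $n\in\{1,2\}$, let $\T$ be a flat $n$-dimensional torus and $Q=\T\times\,]0,1[$. Points of $Q$ are written $(x,y)$, vectors are split as $\varphi=(\varphi_\pa,\varphi_\perp)\in\R^n\times\R$, and $e$ is the vertical unit vector. The {\it slider} $S$ is the closure of a Lipschitz domain with connected complement, whose projection on $\T$ is not the whole torus. We assume $\min_S y=0$ and $\max_Sy=1-\eta_*$ with $\eta_*>0$. At time $t$ the slider occupies $S_\eta=S+\eta(t)e$, so that $\eta(t)\in\,]0,\eta_*[$ is its distance to the bottom. The bottom moves with velocity $e_1$ and the lid is at rest. The fluid satisfies
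\begin{equation}\label{ns}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\quad \dv u=0\quad\text{in }Q\setminus S_\eta,\\
u=e_1\text{ on }\{y=0\},\quad u=0\text{ on }\{y=1\},\quad u=\eta'e\text{ on }S_\eta ,
\end{cases}
\end{equation}
and the slider, of mass $m>0$ and subject to a load $F>0$, satisfies
\begin{equation}\label{newton}
m\eta''=\int_{\partial S_\eta}e\cdot\big(\nu(\nabla u+\nabla u^T)-pI\big)\mathbf n-F,
\end{equation}
where $\mathbf n$ points into the fluid. The initial conditions are
\begin{equation}\label{ic}
\eta(0)=\eta_0\in\,]0,\eta_*[,\qquad \eta'(0)=\eta_1,\qquad u(0)=u_0 .
\end{equation}
Here $u_0\in L^2(Q)$ is divergence free, tangent to $\partial Q$ and equal to $\eta_1e$ on $S_{\eta_0}$. The Reynolds number $1/\nu$ is arbitrary.

Ciuperca and Tello \cite{CT} studied the same motion with the Reynolds variational inequality in place of \eqref{ns}. They proved that, whatever the load, there is a {\it barrier}: a positive lower bound for $\eta$ valid for all time. They asked whether a barrier can be obtained for the full Navier--Stokes equations when the surfaces are in relative horizontal motion. Our goal is to answer this question, for the same range of exponents of line and point contacts. The answer depends on the asymmetry of the slider. For example, a heavily loaded disk or ball sinks. An ellipse with oblique axes carries any load for one direction of sliding, and sinks under a heavy load for the other.

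The idea of the proof is as follows. Reynolds' theory gives a force $\nu L(\eta)-\nu D(\eta)\eta'$, the sum of a lift and a damping term. From the two corresponding pressures we build two velocity fields $A$ and $W$ on the whole of $Q$. The field $A$ carries the motion of the plane. It solves the Stokes equations up to an error which remains bounded as $\eta\to0$, and its support is so thin that convection is absorbed by viscosity. Thus $u-A$ satisfies an energy inequality with constants independent of the gap, although the dissipation of $u$ itself blows up. Testing the equations with $W$, we then find that the true force equals the Reynolds force, up to a time derivative and an error controlled by the dissipation of $u-A$. A combination of the two estimates is a Lyapunov function.

For walls at rest, the absence of collision in finite time goes back to Hesla \cite{Hes}, Hillairet \cite{Hi}, Hillairet and Takahashi \cite{HT}, and G\'erard-Varet and Hillairet \cite{GH}. The use of an approximate squeeze flow as a test function comes from these works. Their bounds allow the gap to close as $t\to\infty$. The closest result to ours is due to Bonheure, Hillairet, Patriarca and Sperone \cite{BHPS}, who introduced a potential energy of contact like our function $P$ below. They obtain a bound uniform in time for a spring-mounted ellipse, also free to rotate, in a plane Poiseuille flow. There the flow must be small and it is the spring which pulls the body off the wall. Bocchi and Gazzola \cite{BG} allow a moving wall in a stationary problem, for small Reynolds number and with a restoring force which prevents collisions. In the present paper the exterior force pushes the body towards the wall, and nothing is small.

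The thin support of $A$ is an adaptation of the device of Hopf \cite{Ho}. The Reynolds equation was derived from the Stokes equations in a given thin domain in \cite{BC}. Formal expansions of the Stokes force near contact, including the effect of third derivatives of the surfaces, are in \cite{Cox,CB}.

Section \ref{s2} contains the hypotheses and the results. In Section \ref{s3} we estimate the Reynolds pressures and construct $A$ and $W$. The theorems are proved in Section \ref{s4}.

\section{Main results}\label{s2}

We first define the solutions. Let $V(\eta)$ be the space of divergence free $\varphi\in H^1_0(Q)$ which are equal on $S_\eta$ to a constant vertical vector, denoted $\gamma(\varphi)e$. We write $\|\cdot\|$ for the norm of $L^2(Q)$ and use the equivalent scalar product
$$
\langle u,\varphi\rangle=\int_Qu\cdot\varphi+(m-|S|)\gamma(u)\gamma(\varphi).
$$
An inequality $f'\le g$ between functions of time means that $f(t)\le f(t_0)+\int_{t_0}^tg$ for all $t\ge t_0$, whenever $t_0$ belongs to a set of full measure containing $0$. We call these $t_0$ {\it admissible}. A {\it lifting} is a locally Lipschitz field $a(t,x,y)$, divergence free, equal to $e_1$ on the bottom and to $0$ on the lid and on $S_{\eta(t)}$.

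A {\it weak solution} on $[0,T[$ consists of $\eta\in C^1([0,T[;\,]0,\eta_*[)$ and $u\in L^2_{loc}([0,T[;H^1)$, weakly continuous in $L^2$, with the following properties. First, \eqref{ic} holds, and $v=u-a\in V(\eta)$ with $\gamma(v)=\eta'$ for a.e.\ $t$. Second, for each locally Lipschitz $\varphi$ with $\varphi(t)\in V(\eta(t))$,
\begin{equation}\label{weak}
\frac d{dt}\langle u,\varphi\rangle=\langle u,\partial_t\varphi\rangle-\int_Q(u\cdot\nabla u)\cdot\varphi-\nu\int_Q\nabla u:\nabla\varphi-F\gamma(\varphi)
\end{equation}
in the sense of distributions. Third,
\begin{equation}\label{energy}
\tfrac12\langle v,v\rangle'\le-\nu\int_Q\nabla u:\nabla v-\int_Q(\partial_ta+u\cdot\nabla a)\cdot v-F\eta' .
\end{equation}
The choice of $a$ is immaterial. Indeed, the difference $\varphi$ of two liftings can be used in \eqref{weak}, and $\int(u\cdot\nabla v)\cdot\varphi=-\int(u\cdot\nabla\varphi)\cdot(v-\varphi)$ then turns \eqref{energy} for $a$ into \eqref{energy} for $a+\varphi$. The solution is {\it maximal} if $T=+\infty$ or $\inf_{[0,T[}\min\{\eta,\eta_*-\eta\}=0$.

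\begin{theorem}\label{t-ex}
Problem \eqref{ns}--\eqref{ic} has at least one maximal weak solution.
\end{theorem}

This is a routine variant of \cite{CST,DE}. From now on ``solution'' means any maximal weak solution. Neither uniqueness nor regularity is used.

We assume that the origin is the only lowest point of $S$, and that near it $S$ is the region above the graph of
\begin{equation}\label{hyp}
h_0(x)=|x|^\alpha h_1\big(|x|,x/|x|\big),\qquad x\in\Omega=\{|x|<R\},
\end{equation}
where $h_1(r,\theta)$ is smooth and positive on $[0,R]\times\mathbb S^{n-1}$. We take $R$ so small that $6r|\partial_rh_1|\le h_1$. The exponents are those of the barrier theorem of \cite{CT}:

\noindent{\bf Case I. Line contact:} $n=1$ and $\alpha\ge3/2$.

\noindent{\bf Case II. Point contact:} $n=2$ and $\alpha\ge2$.

To exclude collisions with the lid, we make the same hypothesis, with any exponent $\alpha^*$ in the same range, at the highest point of $S$. Every smooth convex body of positive curvature satisfies both hypotheses, with exponent $2$. We set
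$$
s=2-\frac{n+2}\alpha\ge0,\qquad \Pi(\beta)=\begin{cases}\beta^{-s}&\text{if }s>0,\\ \log(1/\beta)&\text{if }s=0.\end{cases}
$$
For $0<\beta\le1$ let $h=h_0+\beta$ and let $p_1,p_2\in H^1_0(\Omega)$ solve the Reynolds equations
\begin{equation}\label{rey}
-\dv(h^3\nabla p_1)=-6\,\partial_1h_0,\qquad-\dv(h^3\nabla p_2)=12 .
\end{equation}
The Reynolds lift and damping coefficient are
$$
L(\beta)=\int_\Omega p_1,\qquad D(\beta)=\int_\Omega p_2 .
$$
Our main result is the existence of a barrier.

\begin{theorem}\label{t-bar}
Assume that $L(\beta)\to+\infty$ as $\beta\to0$, and let $\nu,m,F>0$ be arbitrary. Then every solution has $T=+\infty$ and
$$
\inf_{t\ge0}\eta(t)>0,\qquad\sup_{t\ge0}\big(\|u(t)\|+|\eta'(t)|\big)<\infty .
$$
There are $\eta_b,M_0>0$, independent of the initial data, such that $\eta(t)\ge\eta_b$ and $\|u(t)\|+|\eta'(t)|\le M_0$ for all large $t$. Moreover, for every sufficiently large $F$ there is a stationary solution.
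\end{theorem}

The next theorem is a converse.

\begin{theorem}\label{t-sink}
Assume that $L$ is bounded above. For all $\nu,m>0$ there is $F_0$ such that, if $F\ge F_0$, every solution satisfies $\eta(t)\to0$ as $t\to T$. For these loads:

$i)$ if $L\ge-C\Pi$ near $0$ for some $C$, then $T=+\infty$;

$ii)$ if $L(\beta)\le-c\beta^{-\sigma}$ near $0$ for some $c>0$ and $\sigma>s$, then $T<+\infty$.
\end{theorem}

These hypotheses can be read off the shape of the slider.

\begin{theorem}\label{t-lift}
As $\beta\to0$ the following hold.

$a)$ Let $h_0$ be smooth, with $K=\nabla^2h_0(0)$ positive definite. Then
$$
L(\beta)=\kappa\int_\Omega\frac{dx}{h_0+\beta}+O(1),\qquad
\kappa=\frac6{\tr K}\,\nabla\Delta h_0(0)\cdot\big(K+2(\tr K)I\big)^{-1}e_1 .
$$
The integral is equivalent to $\pi\sqrt{2/(K\beta)}$ in Case I, and to $2\pi(\det K)^{-1/2}\log(1/\beta)$ in Case II.

$b)$ Let $h_0=|x|^\alpha h_2(x)$ with $h_2$ smooth and positive, as in \cite{CT}. Then $L=(c\,\partial_1h_2(0)+o(1))\Pi$ for some $c>0$.

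$c)$ Let $h_0=|x|^\alpha(1+\eps x_1/|x|)^{\alpha/2}$ with $\eps\ne0$ small. Then $L\sim c\,\eps\,\beta^{-s-1/\alpha}$ for some $c=c(\eps)>0$.
\end{theorem}

\begin{corollary}\label{cor}
Let the slider be as in $a)$ and let $\nu,m>0$. Every solution has a barrier for every load if and only if $\kappa>0$. In Case I this condition is $h_0'''(0)>0$: at the lowest point, the curvature increases in the direction of motion of the plane. If $\kappa\le0$ and $F$ is large, every solution is global and $\eta(t)\to0$.
\end{corollary}

Finally, the Reynolds equation gives the correct film thickness under heavy loads, even if the flow never becomes stationary.

\begin{theorem}\label{t-film}
Assume $a)$ with $\kappa>0$, or $b)$ with $\partial_1h_2(0)>0$. For all $\nu,m,\eps>0$ there is $F_\eps$ such that, if $F\ge F_\eps$, every solution satisfies
$$
\limsup_{t\to\infty}|\nu L(\eta(t))-F|\le\eps F .
$$
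\end{theorem}

For a smooth slider this says that, after a transient and up to a factor which tends to $1$ as $F\to\infty$,
$$
\eta=\frac{8\pi^2\nu^2h_0'''(0)^2}{h_0''(0)^5F^2}\quad\text{(Case I)},\qquad
\log\frac1\eta=\frac{F\sqrt{\det K}}{2\pi\nu\kappa}\quad\text{(Case II)}.
$$

\begin{remark}
If $h_0$ is even in $x_1$, then $p_1$ is odd and $L=0$, so a heavy load closes the gap. Such sliders do have a barrier in \cite{CT}, where cavitation removes the negative pressure.
\end{remark}

\begin{remark}
The profile $c)$ is of class $C^k$ for $k<\alpha$. If $\eps>0$ it carries any load. If $\eps<0$, which amounts to reversing the motion of the plane, a heavy load produces contact in finite time from every initial state.
\end{remark}

We do not address the uniqueness and stability of stationary solutions, or sliders which are free to tilt.

\section{Some preliminary results}\label{s3}

The constants in $\lesssim$, $\asymp$, $O(\cdot)$ and those called $C$ may depend on the geometry, $\nu$ and $m$. They never depend on $\beta$, $\eta$, $F$ or the solution. Further dependence is shown by a subscript.

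\subsection{Estimates for the Reynolds equations.}
Put $\ell_0=\beta^{1/\alpha}$ and $\ell=\ell_0+|x|$. Then $h\asymp\ell^\alpha$, $|\nabla h|\lesssim\ell^{\alpha-1}$ and, if $n=2$, $|\nabla^2h|\lesssim\ell^{\alpha-2}$. Let $c_0=\min h_1$.

\begin{lemma}\label{l-ell}
Let $1-n\le\sigma\le\alpha-1$ and let $p\in H^1_0(\Omega)$ satisfy $|\dv(h^3\nabla p)|\le\ell^\sigma$. Then $|p|+\ell|\nabla p|\lesssim\ell^{\sigma+2-3\alpha}$.
\end{lemma}

\begin{proof}
With $r=|x|$, set
$$
\psi=\int_r^\infty t(\beta+c_0t^\alpha)^{\sigma/\alpha-3}dt\lesssim\ell^{\sigma+2-3\alpha},\qquad\tau=\frac{c_0r^\alpha}{\beta+c_0r^\alpha}.
$$
We have $r\partial_rh/h\ge(\alpha-\frac16)h_0/h\ge(\alpha-\frac16)\tau$. Since $\psi$ is radial,
$$
-\dv(h^3\nabla\psi)=h^3(\beta+c_0r^\alpha)^{\sigma/\alpha-3}\Big[n+3\frac{r\partial_rh}h-(3\alpha-\sigma)\tau\Big].
$$
The bracket is at least $n+(\sigma-\frac12)\tau\ge\frac12$, so $|p|\lesssim\psi$ by the maximum principle. Now rescale the ball $B(x,\ell(x)/2)$ to unit size. The coefficient $h/\ell(x)^\alpha$ becomes uniformly positive and Lipschitz. The local $W^{2,4}$ estimate \cite[Chapter 9]{GT} gives the gradient bound. If the ball meets $\partial\Omega$, then $\ell(x)\asymp1$ and we use the estimate up to the boundary.
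\end{proof}

The fluxes associated with \eqref{rey} are
$$
J_1=\frac h2e_1-\frac{h^3}{12}\nabla p_1,\qquad J_2=\frac{h^3}{12}\nabla p_2;\qquad\dv J_1=0,\quad\dv J_2=-1 .
$$

\begin{lemma}\label{l-flux}
For $k=0,1,2$ we have
\begin{equation}\label{pb}
|\nabla^kp_1|\lesssim\ell^{1-2\alpha-k},\qquad|\nabla^kp_2|\lesssim\ell^{2-3\alpha-k}.
\end{equation}
Moreover
\begin{equation}\label{Jb}
\begin{gathered}
|J_1|+\ell|\nabla J_1|\lesssim\ell^\alpha,\qquad|J_2|+\ell|\nabla J_2|\lesssim\ell,\qquad\int\ell^\alpha|\nabla^2J_i|^2\lesssim1,\\
|\partial_\beta J_1|\lesssim1,\qquad|\partial_\beta J_2|\lesssim\ell_0/\beta,
\end{gathered}
\end{equation}
and, as $\beta\to0$,
\begin{equation}\label{DL}
D\asymp\beta^{-1-s},\qquad|L|\lesssim\beta^{-s-1/\alpha}=o(D).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{l-ell} with $\sigma=\alpha-1$ and $\sigma=0$ gives \eqref{pb} for $k\le1$. If $n=1$, the case $k=2$ follows from the equations, and $J_i''=0$. If $n=2$, the rescaled coefficient is bounded in $W^{2,\infty}$ and the rescaled right-hand sides in $W^{1,\infty}$. Hence the rescaled pressures are bounded in $W^{3,4}$. This gives $k=2$, and shows that the mean of $|\nabla^2J_i|^2$ on $B(x,\ell(x)/4)\cap\Omega$ is $O(\ell(x)^{-2})$. A covering argument completes the first line of \eqref{Jb}.

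Next, $-\dv(h^3\nabla\partial_\beta p_i)=3\dv(h^2\nabla p_i)$. The right-hand side is $O(\mu_i/\ell)$, where $\mu_1=1$ and $\mu_2=\ell_0/\beta$, because $\ell^{1-\alpha}\le\ell_0/\beta$. Also $h^2|\nabla p_i|\lesssim\mu_i$. If $n=2$, Lemma \ref{l-ell} with $\sigma=-1$ gives $|\partial_\beta J_i|\lesssim\mu_i$. If $n=1$, we take $\sigma=0$ and get $|\partial_\beta J_i|\lesssim\mu_i\ell/\ell_0$. In this case $\partial_\beta J_i$ is constant in $x$, and we evaluate it at $0$.

The upper bounds in \eqref{DL} follow by integrating \eqref{pb}. For the lower bound we use, as in \cite{CT}, the inequality $D\ge12(\int\phi)^2/\int h^3|\nabla\phi|^2$ with a bump function $\phi$ of width $\ell_0$ centered at $0$.
\end{proof}

We shall also use that, as $\beta\to0$,
\begin{equation}\label{Pi}
\int_\Omega\ell^{2-2\alpha}\asymp\Pi,\qquad\int_\Omega\ell^{2-2\alpha+\sigma}=o(\Pi)\quad\text{for }\sigma>0 .
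\end{equation}

\subsection{Two auxiliary velocity fields.}
Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. Let $\rho<R/2$ be small, to be fixed below, and put
$$
\delta=\rho^\alpha,\qquad\beta=\min\{\eta,\delta\}.
$$
In the rest of this section $\ell=\ell_0+\min\{|x|,2\rho\}$ on $\T$. We define the layer $\Lambda=\{0<y<H(x)\}$ by
$$
H=\beta+\chi(x/\rho)\big(1-\chi(x/\beta^2)\big)h_0+c_0\delta\big(1-\chi(x/\rho)\big).
$$
For small $\rho$ it lies below $S_\eta$. We have
\begin{equation}\label{sliver}
H=h\ \text{ for }2\beta^2\le|x|\le\rho,\qquad0\le h-H\lesssim\beta^3\ \text{ for }|x|\le2\beta^2 .
\end{equation}
The cut-off at scale $\beta^2$ only serves to remove the singularity of $\nabla^2h_0$ when $\alpha<2$. With $\omega=(\beta^2+\min\{|x|,2\rho\})^{\alpha-2}$, and since $\alpha\ge3/2$,
\begin{equation}\label{Hb}
\begin{gathered}
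H\asymp\ell^\alpha,\qquad|\nabla H|\lesssim H/\ell,\qquad|\nabla^2H|\lesssim\omega\lesssim1/H,\\
|\partial_\beta H|+|\partial_\beta\nabla H|\lesssim1,
\end{gathered}
\end{equation}
with constants independent of $\rho$.

We now extend the fluxes to $\T$. Fix a smooth $\zeta$ of mean zero on $\T$, equal to $1$ on the projection of $S$, and a smooth $q_0$ with $\dv q_0=-\zeta$. Let $J$ be divergence free on $\Omega$. If $n=1$, let $\mathcal EJ$ be the constant $J$. If $n=2$, write $J=\nabla^\perp\psi$ with $\psi(0)=0$ and let $\mathcal EJ=\nabla^\perp(\chi(x/\rho)\psi)$. Set
$$
q_1=\mathcal EJ_1,\qquad q_2=q_0+\mathcal E(J_2-q_0).
$$
Then $q_i=J_i$ for $|x|\le\rho$, $\dv q_1=0$ and $\dv q_2=-\zeta$. The $q_i$ satisfy \eqref{Jb} on $\T$. Since $\ell_0\le\rho$, the constants in the pointwise bounds for $q_1$ are independent of $\rho$.

Let $\xi=y/H$, $f_0(\xi)=\xi(1-\xi)^2$ and $f(\xi)=3\xi^2-2\xi^3$. To a constant vector $b$ and a flux $q$ we associate $\Psi=Hbf_0(\xi)+qf(\xi)$ and the divergence free field $X=(\partial_y\Psi,-\dv_x\Psi)$ in $\Lambda$. Explicitly,
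\begin{equation}\label{X}
\begin{aligned}
X_\pa&=bf_0'+\frac qHf',\\
X_\perp&=(\xi f_0'-f_0)\,b\cdot\nabla H-f\dv q+\xi f'\,\frac{q\cdot\nabla H}H .
\end{aligned}
\end{equation}
It equals $(b,0)$ at $y=0$ and $(0,-\dv q)$ at $y=H$.

Let $A$ be the field associated with $(e_1,q_1)$, extended by $0$. Let $W$ be the field associated with $(0,q_2)$ in $\Lambda$. The transformation $\varphi\mapsto(-\varphi_\pa,\varphi_\perp)(x,1-y)$ preserves the divergence free condition and $\gamma$. With its help we define $W$ in the same way in a layer $\Lambda^*$ under the lid, using the upper profile of $S$ and $\beta^*=\min\{\eta_*-\eta,\rho^{\alpha^*}\}$. We denote by $D^*$ the corresponding damping coefficient. Between the two layers we put $W=\zeta e$.

Both fields are locally Lipschitz in $(\eta,x,y)$. Along a solution, $A$ is a lifting, and $W$ is a test function with $\gamma(W)=1$. From \eqref{Jb}, \eqref{Hb} and \eqref{X} we obtain in $\Lambda$
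\begin{equation}\label{Ab}
|A|\lesssim1,\quad|A_\perp|\lesssim\frac H\ell,\quad|\nabla_xA_\pa|\lesssim\frac1\ell,\quad|\nabla A|+|\partial_\beta A|\lesssim\frac1H,
\end{equation}
with constants independent of $\rho$, and
\begin{equation}\label{Wb}
\begin{gathered}
|W|\lesssim\frac\ell H\lesssim\frac{\ell_0}\beta,\qquad|W_\perp|\lesssim1,\qquad|\nabla_xW_\pa|\lesssim\frac1H,\\
|\partial_yW|\lesssim\frac\ell{H^2},\qquad|\partial_\beta W|\lesssim\frac{\ell_0}{\beta H}.
\end{gathered}
\end{equation}
For both $X=A$ and $X=W$,
\begin{equation}\label{Xb}
|\nabla_xX_\perp|\lesssim\mu:=\frac1\ell+\frac{\ell\omega}H\lesssim\frac1{H^2},\qquad H|\nabla_x^2X_\pa|\lesssim\mu+|\nabla^2q| .
\end{equation}
The functions $\mu$ and $\nabla^2q$ are bounded in $L^2(\Lambda)$. For $\nabla^2q$ this is \eqref{Jb}. For $\mu$ we must bound $\int(\ell^{\alpha-2}+\ell^{2-\alpha}\omega^2)\,dx$. The only part needing comment is $|x|\le\ell_0$ when $n=1$ and $\alpha<2$. There $\omega^2\lesssim(\beta^2+|x|)^{-1}$, so the second term contributes $O(\ell_0^{2-\alpha}|\log\beta|)=O(1)$.

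For $\varphi\in V(\eta)$, the Poincar\'e inequality on vertical segments gives
\begin{equation}\label{poin}
\|\varphi/H\|_{L^2(\Lambda)}\le\|\nabla\varphi\|,\qquad|\gamma(\varphi)|+\|\varphi\|\lesssim\|\nabla\varphi\| .
\end{equation}
Since $H\lesssim\delta$, \eqref{Ab} and \eqref{poin} bound the left-hand side below by $C\delta^{1/2}\|\nabla\varphi\|^2$, with $C$ independent of $\rho$. {\it We fix $\rho$ so small that}
\begin{equation}\label{hopf}
\int_Q|\nabla A||\varphi|^2+|\gamma(\varphi)|\int_Q|\partial_\beta A||\varphi|\le\frac\nu4\|\nabla\varphi\|^2\qquad\forall\eta,\ \forall\varphi\in V(\eta).
\end{equation}

\subsection{The viscous and convective terms.}
Let $\eta\le\delta$, so that $h$ is the true gap over $\Omega$. For $\varphi\in V(\eta)$ the flux $j=\int_0^h\varphi_\pa\,dy$ satisfies
\begin{equation}\label{j}
\dv j=-\gamma(\varphi)\quad\text{in }\Omega .
\end{equation}
Testing with $\chi(x/\ell_0)$ gives $|\gamma(\varphi)|\ell_0^n\lesssim\ell_0^{n/2-1}\beta^{3/2}\|\nabla\varphi\|$, an inequality of the type found by Starovoitov \cite{St}. Since $\alpha\ge n$, it implies
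\begin{equation}\label{star}
|\gamma(\varphi)|\,\ell_0/\beta\lesssim\|\nabla\varphi\|\qquad\text{if }\eta\le\delta .
\end{equation}

\begin{lemma}\label{l-visc}
For all $\eta\in\,]0,\eta_*[$ and $\varphi\in V(\eta)$,
\begin{align}
\int_Q\nabla A:\nabla\varphi&=-\gamma(\varphi)L(\beta)+O(\|\nabla\varphi\|),\label{v1}\\
\int_Q\nabla W:\nabla\varphi&=\gamma(\varphi)\big(D(\beta)+D^*(\beta^*)\big)+O(\|\nabla\varphi\|),\label{v2}\\
\int_Q\nabla A:\nabla W&=-L(\beta)+O(1).\label{v3}
\end{align}
\end{lemma}

\begin{proof}
The gradients of $A$ and $W$ are bounded between the layers, and $\Lambda^*$ is treated by reflection. It is therefore enough to consider $\Lambda$. We may assume $\eta\le\delta$, since otherwise $A$ and $W$ are fixed Lipschitz fields in $\Lambda$. We may also insert the factor $\chi_1=\chi(2x/\rho)$, since the gradients are bounded where $\chi_1\ne1$. Let $(X,p)$ be $(A,p_1)$ or $(W,-p_2)$. By incompressibility,
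\begin{multline}\label{split}
\nabla X:\nabla\varphi=\partial_yX_\pa\cdot\partial_y\varphi_\pa\\
+\big[\nabla_xX_\pa:\nabla_x\varphi_\pa+\dv_xX_\pa\dv_x\varphi_\pa\big]+\nabla_xX_\perp\cdot\nabla_x\varphi_\perp .
\end{multline}

{\bf Proof of \eqref{v1} and \eqref{v2}.} The last term of \eqref{split} contributes $O(\|\nabla\varphi\|)$ by \eqref{Xb}. We integrate the others by parts. Since $\varphi_\pa=0$ at $y=0$ and $y=h$, boundary terms occur only on $\{y=H,\ |x|\le2\beta^2\}$. There $|\nabla X_\pa|\lesssim\beta^{-2}$, while \eqref{sliver} and the Cauchy--Schwarz inequality give
\begin{equation}\label{tr}
\int_{|x|\le2\beta^2}\ \sup_{H\le y\le h}|\varphi_\pa|\,dx\lesssim\beta^{5/2}\|\nabla\varphi\| .
\end{equation}
So the boundary terms are $O(\|\nabla\varphi\|)$. By \eqref{Ab}--\eqref{poin}, the bracket then contributes at most
$$
C\Big(1+\big\|H(|\nabla_x^2X_\pa|+|\nabla_xX_\pa|)\big\|_{L^2(\Lambda)}\Big)\|\nabla\varphi\|\lesssim\|\nabla\varphi\| .
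$$
There remains $-\int_\Lambda\chi_1\partial_y^2X_\pa\cdot\varphi_\pa$. On the support of $\chi_1$,
$$
\partial_y^2X_\pa=\frac{6b}{H^2}-\frac{12q}{H^3},\qquad\nabla p=\frac{6b}{h^2}-\frac{12q}{h^3}.
$$
These agree for $|x|\ge2\beta^2$. For $|x|\le2\beta^2$ they differ by $O(1/H)$, and $|\nabla p|(h-H)\lesssim1$. By \eqref{poin} and \eqref{tr} the remaining integral is thus, up to $O(\|\nabla\varphi\|)$,
$$
-\int_\Omega\chi_1\nabla p\cdot j=-\gamma(\varphi)\int_\Omega\chi_1p+\int_\Omega p\,\nabla\chi_1\cdot j ,
$$
where we used \eqref{j}. As $p$ is bounded where $\chi_1\neq1$, this equals $-\gamma(\varphi)\int_\Omega p+O(\|\nabla\varphi\|)$.

{\bf Proof of \eqref{v3}.} We use \eqref{split} with $X=A$ and $\varphi=W$. The last term gives $O(1)$ by \eqref{Xb}. The field $W_\pa$ vanishes at $y=0$ and $y=H$ and has flux $q_2$. So the first term gives
$$
-\int\chi_1\partial_y^2A_\pa\cdot q_2\,dx=-\int\chi_1\nabla p_1\cdot q_2\,dx+O(1)=-L+O(1).
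$$
The integral of the bracket in $y$ is $O(1/\ell)$. This is enough if $n=2$, and also on $|x|\le\ell_0$ if $n=1$.

Let $n=1$ and $\ell_0\le|x|\le\rho$, and put $r(x)=|x|+\ell_0/|x|$. Then $xH'/H=\alpha+O(r)$, $q_1/H=O(r)$ and $q_2=-x(1+O(r))$, because $q_1=O(\beta)$ and $q_2+x=O(\ell_0)$ are constants. Hence
$$
x\,\partial_xA_\pa=-\alpha\xi f_0''+O(r),\qquad H\partial_xW_\pa=(\alpha-1)f'+\alpha\xi f''+O(r).
$$
The integral of the bracket in $y$ is therefore $c/x+O(r/|x|)$, with the same $c$ on both sides of $0$. The odd term cancels, and $r/|x|$ has bounded integral over this region.
\end{proof}

\begin{lemma}\label{l-conv}
For all $\eta\in\,]0,\eta_*[$, $v\in V(\eta)$ and $u=A+v$,
$$
\Big|\int_Q(A\cdot\nabla A)\cdot v\Big|\lesssim\|\nabla v\|,\qquad\Big|\int_Q(u\cdot\nabla u)\cdot W\Big|\lesssim1+\|\nabla v\|^2 .
$$
\end{lemma}

\begin{proof}
The first bound follows from $|A\cdot\nabla A|\lesssim1/H$ and \eqref{poin}. For the second we expand into four terms and use \eqref{Ab}--\eqref{poin}.

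We have $|A\cdot\nabla A_\pa|\lesssim1/\ell$. Hence $|(A\cdot\nabla A)\cdot W|\lesssim1/H$, whose integral over $\Lambda$ is bounded.

Next, $|\int(v\cdot\nabla v)\cdot W|\le\int|v|^2|\nabla W|\lesssim\|\nabla v\|^2$, since $|\nabla W|\lesssim H^{-2}$ in $\Lambda$ and likewise in $\Lambda^*$.

Similarly, $|\int(A\cdot\nabla v)\cdot W|\le\int|A\cdot\nabla W||v|\lesssim\|\nabla v\|$, since $|A\cdot\nabla W|\lesssim H^{-1}+\mu$.

Finally, $(v\cdot\nabla A)\cdot W=v_\perp\,\partial_yA_\pa\cdot W_\pa+O(|v|/H)$. Define
$$
G=\int_y^H\partial_yA_\pa\cdot W_\pa\,dy=\int_\xi^1\Big(e_1f_0''+\frac{q_1}Hf''\Big)\cdot\frac{q_2}Hf'\,d\xi
$$
in $\Lambda$, and $G=0$ elsewhere. This function is Lipschitz, with $|\nabla_xG|\lesssim1/H$. From $\int_Qv\cdot\nabla G=0$ we get
\[
\int_\Lambda v_\perp\,\partial_yA_\pa\cdot W_\pa=\int_\Lambda v_\pa\cdot\nabla_xG=O(\|\nabla v\|).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{s4}

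\subsection{The Reynolds law for Navier--Stokes solutions.}
We introduce the following functions of $\eta$:
$$
\lambda=\nu L(\beta),\qquad\Phi=\int_\eta^{\eta_*}\lambda,\qquad P=\nu\int_\eta^{\eta_*/2}\big(D(\beta)+D^*(\beta^*)\big).
$$
By \eqref{DL}, $P$ is decreasing, $P\asymp\Pi(\eta)$ as $\eta\to0$, and $P\to-\infty$ as $\eta\to\eta_*$. Given a solution, we put $v=u-A$ and
\begin{gather*}
\K=\tfrac12\langle v,v\rangle,\qquad N=\|\nabla v\|^2,\qquad M=\langle v,W\rangle,\\
E=\K+F\eta+\Phi,\qquad Y=P-M .
\end{gather*}
Note that $|\eta'|^2\lesssim\K\lesssim N$. By \eqref{Wb} and \eqref{Pi}, $\int_\Lambda|W|^2\lesssim\int\ell^{2-\alpha}dx=o(\Pi)$ as $\eta\to0$, and similarly at the lid. Also $L=o(D)$. Hence, for every $\eps>0$,
\begin{equation}\label{small}
|M|\le\K+\tfrac12\langle W,W\rangle\le\K+\eps|P|+C_\eps,\qquad|\Phi|\le\eps P^++C_\eps .
\end{equation}

The next proposition is the key estimate. Since $P'\approx-\nu D\eta'$ near the bottom, \eqref{mom} is the balance between load, Reynolds lift and Reynolds damping.

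\begin{proposition}\label{p-key}
The function $Y$ is locally absolutely continuous on $[0,T[$, and
\begin{align}
E'&\le C-\tfrac\nu2N,\label{en}\\
|Y'-F+\lambda|&\le C(1+N).\label{mom}
\end{align}
\end{proposition}

\begin{proof}
We take $a=A$ in \eqref{energy}. By \eqref{v1}, \eqref{hopf} and Lemma \ref{l-conv},
$$
\K'\le-\nu N+(\lambda-F)\eta'+\tfrac\nu4N+C\sqrt N,
$$
which gives \eqref{en}. Taking $\varphi=W$ in \eqref{weak}, we find
$$
M'=\int_Q(v\cdot\partial_tW-\partial_tA\cdot W)-\int_Q(u\cdot\nabla u)\cdot W-\nu\int_Q\nabla u:\nabla W-F .
$$
The derivatives $\partial_tA$ and $\partial_tW$ vanish between the layers, and also in $\Lambda$ when $\eta>\delta$. By \eqref{Ab}, \eqref{Wb} and \eqref{star},
$$
|\partial_tW|+|\partial_tA||W|\lesssim\sqrt N/H\quad\text{in }\Lambda,
$$
and likewise in $\Lambda^*$. So the first integral is $O(1+N)$. So is the second, by Lemma \ref{l-conv}. By \eqref{v2} and \eqref{v3}, the viscous term equals $\frac d{dt}P(\eta)+\lambda+O(1+\sqrt N)$.
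\end{proof}

We fix $k\ge1$ with $k\nu/2\ge C+1$, where $C$ is the constant of the proposition, and put $C_0=(k+1)C$. Then
\begin{equation}\label{pm}
(kE\pm Y)'\le\pm(F-\lambda)+C_0-N,
\end{equation}
and \eqref{small} gives
\begin{equation}\label{cmp}
Y+kE\ge P-\tfrac12|P|-C,\qquad Y-kE\le P+\tfrac12|P|+C .
\end{equation}

\subsection{Bounds on $\eta$.}

\begin{lemma}\label{l-lid}
If $T<+\infty$, then $P$ is not bounded above on $[0,T[$.
\end{lemma}

\begin{proof}
Otherwise $\inf\eta>0$ and $\lambda$ is bounded. By \eqref{pm}, $Y-kE$ is bounded below, and by \eqref{cmp} so is $P$. Thus $\sup\eta<\eta_*$, and the solution is not maximal.
\end{proof}

\begin{lemma}\label{l-ode}
Let $U'\le\mathcal R$ with $\mathcal R$ locally integrable, and let $t_0$ be admissible. Assume that, for a.e.\ $t\ge t_0$, $\mathcal R(t)>-1$ implies $U(t)\le B$. Then $U(t)\le\max\{B,U(t_0)-(t-t_0)\}$ for $t\ge t_0$.
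\end{lemma}

\begin{proof}
Consider the admissible $\tau\in[t_0,t]$ with $U(\tau)\le B$. If there are none, $\mathcal R\le-1$ a.e.\ on $[t_0,t]$. Otherwise let $\tau$ tend to their supremum $t_1$. This gives $U(t)\le B+\int_{t_1}^t\mathcal R\le B$.
\end{proof}

\begin{proposition}\label{p-bar}
Assume $L(\beta)\to+\infty$ as $\beta\to0$, and let $U=Y^++kE$. There is $B_F$, independent of the solution, such that on $[0,T[$
$$
\max\{\tfrac12P^+,\K\}-C\le U(t)\le\max\{B_F,\,U(0)-t\}.
$$
\end{proposition}

\begin{proof}
The functions $\lambda$ and $\Phi$ are now bounded below. Together with \eqref{cmp}, this gives the first inequality. By Proposition \ref{p-key},
$$
U'\le\mathcal R:=\mathbf 1_{\{Y>0\}}(F-\lambda)+C_0-N .
$$
Suppose $\mathcal R(t)>-1$. Then $N\le F+C$, so $\K\le C_F$. There are two options.

{\bf Option 1:} $Y>0$. Then $\lambda\le F+C_0+1$. Since $\lambda\to+\infty$ at $0$, it follows that $P\le C_F$.

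{\bf Option 2:} $Y\le0$. Then $P\le M\le\frac12|P|+C_F$, so again $P\le C_F$.

In both options \eqref{small} gives $Y^+\le C_F$ and $E\le C_F$. We conclude by Lemma \ref{l-ode}.
\end{proof}

By Lemma \ref{l-lid}, the solutions in Proposition \ref{p-bar} are global, and
$$
\bar P=\limsup_{t\to\infty}P^+,\qquad\bar E=\limsup_{t\to\infty}E^+
$$
are finite. To find the film thickness we need a better bound on $\bar E$.

\begin{proposition}\label{p-E}
Assume $L(\beta)\to+\infty$ as $\beta\to0$. For small $\eps>0$ there is $C_\eps$ such that, if $F\ge C_\eps$, then $\bar E\le2\eps(F+\bar P)+C_\eps$.
\end{proposition}

\begin{proof}
Let $\theta(\eta)\in[0,1]$ be smooth, equal to $0$ for $\eta\le\eps/2$ and to $1$ for $\eta\ge\eps$. Put
$$
Y_\theta=\nu\int_\eta^{\eta_*/2}\theta\,(D+D^*)-\theta M .
$$
On the support of $\theta$ the lift is bounded, and on that of $\theta'$ we have $|\eta'M|\le C_\eps N$. Hence
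$$
Y_\theta'=\theta Y'-\theta'\eta'M\ge\theta F-C_\eps(1+N).
$$
For $k_\eps\ge2$ large enough, $U=k_\eps E-Y_\theta$ satisfies $U'\le\mathcal R:=C'_\eps-N-\theta F$.

Let $F\ge C'_\eps+1$. If $\mathcal R>-1$, then $\eta<\eps$ and $\K\le C_\eps$. At such times $|Y_\theta|\le C_\eps$ and, by \eqref{small}, $E\le\eps(F+P^+)+C_\eps$. Lemma \ref{l-ode}, applied from a late time, gives
$$
\limsup_{t\to\infty}U\le k_\eps\big(\eps(F+\bar P)+C_\eps\big).
$$
At all times $Y_\theta\le\K+C_\eps\le E+C_\eps$, by \eqref{small}. So $(k_\eps-1)E\le U+C_\eps$, and the result follows.
\end{proof}

\subsection{Proofs of the theorems.}\leavevmode

\noindent{\it Proof of Theorem \ref{t-ex}.}
Let $I\subset\,]0,\eta_*[$ be a compact interval with $\eta_0$ in its interior. Take $\vartheta(y)\in C_c^\infty(]0,1[)$ equal to $1$ on all the sets $S_\eta$, $\eta\in I$. The field $Z=(\vartheta'q_0,\vartheta\zeta)$ is smooth, divergence free and equal to $e$ on these sets. Let $\mathcal P_\eta$ be the push-forward of vector fields by its flow at time $\eta-\eta_0$. It is an isomorphism of $V(\eta_0)$ onto $V(\eta)$ which preserves $\gamma$. Choose smooth, linearly independent $\varphi_j$ with dense span in $V(\eta_0)$: the field $Z$, and fields compactly supported in the fluid. Choose also a smooth lifting $a=a_1(y)e_1$, valid for all $\eta\in I$.

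We look for $v_l=\sum_{j\le l}c_j(t)\mathcal P_{\eta_l}\varphi_j$, with $\eta_l'=\gamma(v_l)$, such that $a+v_l$ satisfies \eqref{weak} for $\varphi=\mathcal P_{\eta_l}\varphi_j$, $j\le l$. The initial value is the orthogonal projection of $u_0-a$. This is a smooth system of ordinary differential equations, and \eqref{energy} holds for it with equality. By Gronwall's lemma, $v_l$ is bounded in $L^\infty L^2\cap L^2H^1$ and $\eta_l$ stays in $I$, on a time interval depending only on $I$, $\eta_0$, $F$ and a bound for $\|u_0\|$.

The functions $\eta_l$ and, for each $j$, $\langle v_l,\mathcal P_{\eta_l}\varphi_j\rangle$ are equicontinuous. So, along a subsequence, $\eta_l$ converges uniformly and $\mathcal P_{\eta_l}^{-1}v_l(t)$ converges weakly in $L^2$ for each $t$. Since $V(\eta_0)$ is compactly embedded in $L^2$, the convergence is strong in $L^2L^2$. The limit satisfies \eqref{energy} by lower semicontinuity, and \eqref{weak} for finite sums $\sum d_j(t)\mathcal P_\eta\varphi_j$. A general test function is reached by approximating $\mathcal P_\eta^{-1}\varphi$ in $L^4(V(\eta_0))\cap H^1(L^2)$.

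We restart from the final state and concatenate. While $t$ is bounded and $\eta$ stays in a compact subset of $]0,\eta_*[$, the energy is bounded and the steps have lengths bounded below. This yields a maximal solution. \qed

\medskip\noindent{\it Proof of Theorem \ref{t-bar}.}
Since $A$ is bounded, the statements on the evolution follow from Proposition \ref{p-bar} and Lemma \ref{l-lid}.

For the stationary problem, fix $\eta$ and let $V_0(\eta)=V(\eta)\cap\ker\gamma$. For $v\in V_0(\eta)$ and $u=A+v$, define $\mathcal T(\eta,v)\in V_0(\eta)$ by
$$
\nu\int_Q\nabla(A+\mathcal T(\eta,v)):\nabla\varphi+\int_Q(u\cdot\nabla u)\cdot\varphi=0\qquad\forall\varphi\in V_0(\eta).
$$
Its fixed points are the steady flows around $S_\eta$. If $v=\tau\mathcal T(\eta,v)$ with $0\le\tau\le1$, the choice $\varphi=v$ gives $\|\nabla v\|\le C$, by \eqref{hopf}, \eqref{v1} and Lemma \ref{l-conv}. Transported to a fixed space by $\mathcal P_\eta$, the map $\mathcal T$ is continuous and compact for $\eta$ in any interval $[\underline\eta,\delta]$ with $\underline\eta>0$. The degree is $1$, so the Leray--Schauder theorem \cite{LS} gives a connected set of steady flows joining $\eta=\underline\eta$ to $\eta=\delta$.

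The vertical force of such a flow is $-\nu\int\nabla u:\nabla\varphi-\int(u\cdot\nabla u)\cdot\varphi$, for any $\varphi\in V(\eta)$ with $\gamma(\varphi)=1$. The choice $\varphi=Z$ shows that it is continuous on the connected set. The choice $\varphi=W$ shows that it equals $\lambda(\eta)+O(1)$. If $F$ is large and $\underline\eta$ is then taken small, the force takes the value $F$. \qed

\medskip\noindent{\it Proof of Theorem \ref{t-sink}.}
Let $F\ge F_0:=\sup\lambda^++C_0+1$ and
$$
z(t)=(Y-kE)(0)+\int_0^t(F-\lambda-C_0).
$$
Then $z'\ge1$, and $z\le\frac32P^++C$ by \eqref{pm} and \eqref{cmp}. If $z$ were bounded, then $T$ would be finite and $\int_0^t(F-\lambda)$ bounded. By \eqref{pm} and \eqref{cmp}, $Y+kE$ and $P$ would be bounded above, against Lemma \ref{l-lid}. So $z\to+\infty$, and $\eta\to0$ as $t\to T$.

In case $i)$ we have $-\lambda\lesssim1+P^+$. Then \eqref{pm} and \eqref{cmp} give
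$$
P^+(t)\le2|(Y+kE)(0)|+C_F(1+t)+C\int_0^tP^+ .
$$
Gronwall's lemma and Lemma \ref{l-lid} show that $T=+\infty$.

In case $ii)$ there are $r>1$ and $c>0$ with $-\lambda\ge c(P^+)^r-C$. Hence $z'\ge c'z^r$ once $z$ is large, with $c'>0$, and $T<+\infty$. \qed

\medskip\noindent{\it Proof of Theorem \ref{t-lift}.}
Let $\phi\in C^1(\bar\Omega)$ be bounded on $\partial\Omega$ uniformly in $\beta$, with $h^3\nabla\phi$ Lipschitz. Green's formula and \eqref{pb} give
\begin{equation}\label{green}
\begin{aligned}
\int_\Omega p_1\dv(h^3\nabla\phi)&=6\int_\Omega\phi\,\partial_1h+O(1),\\
\int_\Omega p_2\dv(h^3\nabla\phi)&=-12\int_\Omega\phi+O(1).
\end{aligned}
\end{equation}
Let $g=h_0^{2/\alpha}\in W^{2,\infty}(\Omega)$ and
\begin{equation}\label{phi}
\phi_0=-\int_g^\infty(\beta+\tau^{\alpha/2})^{-3}d\tau,\qquad\text{so that}\quad h^3\nabla\phi_0=\nabla g .
\end{equation}
Since $\phi_0$ is a function of $h$, the product $\phi_0\partial_1h$ is the $x_1$-derivative of a function which is uniformly bounded on $\partial\Omega$. Therefore
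\begin{equation}\label{id}
\int_\Omega p_1\Delta g=O(1).
\end{equation}
In cases $a)$ and $b)$ the function $g$ is smooth, and \eqref{id} becomes
\begin{equation}\label{id2}
\Delta g(0)\,L=-\nabla\Delta g(0)\cdot\int_\Omega xp_1+O\Big(1+\int_\Omega|x|^2|p_1|\Big).
\end{equation}

$a)$ Here $g=h_0$ and $|p_1|\lesssim\ell^{-3}$. We take $\phi=x_i/h^2$ in \eqref{green}. We have $\dv(h^3\nabla\phi)=-\partial_ih-2x_i\Delta h$ and $\int\phi\,\partial_1h=\delta_{i1}\int h^{-1}+O(1)$. Thus
\begin{equation}\label{id3}
\big(K+2(\tr K)I\big)\int_\Omega xp_1=-6e_1\int_\Omega\frac1h+O\Big(1+\int_\Omega|x|^2|p_1|\Big).
\end{equation}
If $n=2$, the errors in \eqref{id2} and \eqref{id3} are bounded, and the formula for $L$ follows.

If $n=1$, one more term of the Taylor expansions shows that the errors are $O(1+|\int x^2p_1|)$. We take $\phi=x^2/h^2$, for which
$$
(h^3\phi')'=2\beta-3Kx^2+O(|x|^3),\qquad\int_\Omega\phi h'=2\int_\Omega\frac xh+O(1)=O(1).
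$$
The last equality holds because $x=h'/K+O(x^2)$. Since $\beta L=O(1)$ by \eqref{DL}, we get $\int x^2p_1=O(1)$, as required. The equivalents of $\int h^{-1}$ are obtained by replacing $h_0$ with $\frac12x\cdot Kx$.

For the other two cases we rescale. By \eqref{pb}, the functions $\beta^2\ell_0^{-1}p_1(\ell_0z)$ are uniformly Lipschitz and are $O((1+|z|)^{1-2\alpha})$. They converge locally uniformly to the solution $\varpi$ of
$$
\dv\big((1+h^\sharp)^3\nabla\varpi\big)=6\,\partial_1h^\sharp\ \text{ in }\R^n,\qquad h^\sharp(z)=|z|^\alpha h_1(0,z/|z|),
$$
which vanishes at infinity. This solution is unique by the maximum principle. If $h^\sharp$ is radial, then $\varpi$ is odd in $z_1$ and, when $n=2$, even in $z_2$. In that case the maximum principle in $\{z_1>0\}$ gives $z_1\varpi<0$ for $z_1\ne0$.

$b)$ The error in \eqref{id2} is $o(\Pi)$ by \eqref{Pi}, and $\nabla\Delta g(0)=2(n+2)\nabla(h_2^{2/\alpha})(0)$. It suffices to prove that $\Pi^{-1}\int xp_1\to-ce_1$ with $c>0$. If $s>0$, the limit is $\int z\varpi$ by dominated convergence, and it has this form. If $s=0$ and $n=2$, then $\alpha=2$ and \eqref{id3} applies. If $s=0$ and $n=1$, then $\alpha=3/2$, $J_1=O(\beta)$ and
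$$
\int_\Omega xp_1=-\frac12\int_\Omega x^2p_1'=-3\int_\Omega\frac{x^2}{h^2}+6J_1\int_\Omega\frac{x^2}{h^3}\sim-\frac{4\log(1/\beta)}{h_2(0)^2}.
$$

$c)$ Write $\varpi_\eps$ for the limit. Since $2\alpha-1>n$, we have $\beta^{s+1/\alpha}L\to\int\varpi_\eps$. Now $\Delta g=2n+(n+1)\eps x_1/|x|$, so \eqref{id} gives
$$
2n\int\varpi_\eps=-(n+1)\,\eps\int\frac{z_1}{|z|}\varpi_\eps .
$$
The bounds on $\varpi_\eps$ are uniform for $|\eps|\le1/2$. By compactness and uniqueness, $\varpi_\eps\to\varpi_0$ in $L^1$ as $\eps\to0$. The last integral is therefore negative for small $\eps$. \qed

\medskip
Corollary \ref{cor} follows from Theorems \ref{t-bar}, \ref{t-sink} $i)$ and \ref{t-lift} $a)$.

\medskip\noindent{\it Proof of Theorem \ref{t-film}.}
We use $\phi_0$ in the second identity of \eqref{green}. By \eqref{pb}, $\int|x||p_2|=o(\beta^{-1-s})$. Rescaling \eqref{phi}, we obtain by dominated convergence
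$$
\Delta g(0)D\sim-12\int_\Omega\phi_0\sim c\beta^{-1-s},\qquad c>0 .
$$
So $P/\Pi$ has a positive limit, and by Theorem \ref{t-lift} we have $\lambda/P\to k_0\in\,]0,\infty[$ as $\eta\to0$. Write
\begin{equation}\label{lin}
Y'+k_0Y=F+r,\qquad r=(k_0P-\lambda)-k_0M+O(1+N),
\end{equation}
using \eqref{mom}. Let $\eps>0$ be small. By \eqref{small} and $\K\lesssim N$,
\begin{equation}\label{r}
r\le C(\eps P^++N)+C_\eps,
\end{equation}
and the same bound holds for $|r|$ when $P\ge0$. By \eqref{en} and Proposition \ref{p-E}, for large $F$,
$$
\bar E+\limsup_{t\to\infty}\int_t^{t+1}N\le C\eps(F+\bar P)+C_\eps .
$$
We integrate \eqref{lin}, and use \eqref{small} with $\K\le E+C$ to pass from $Y$ to $P$. This gives
$$
\bar P\le F/k_0+C\eps(F+\bar P)+C_\eps .
$$
For $F$ large in terms of $\eps$ we deduce $\bar P\le CF$, and then $\bar E\le C\eps F$. Since $F\eta\le E+C$, we have $\eta<\eta_*/2$, that is $P>0$, for all large $t$. From then on \eqref{r} holds for $|r|$. A second integration of \eqref{lin} gives $\limsup|k_0P-F|\le C\eps F$. In particular $\eta<\delta$ for large $t$, so that $\lambda=\nu L(\eta)$. As $|\lambda-k_0P|\le\eps P+C_\eps$ and $\eps$ is arbitrary, the theorem follows. \qed

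\begin{thebibliography}{99}

\bibitem{BC} G. Bayada and M. Chambat, The transition between the Stokes equations and the Reynolds equation: a mathematical proof, {\it Appl. Math. Optim.} 14 (1986), 73--93.

\bibitem{BG} E. Bocchi and F. Gazzola, Asymmetric equilibrium configurations of a body immersed in a 2D laminar flow, arXiv:2304.01180.

\bibitem{BHPS} D. Bonheure, M. Hillairet, C. Patriarca and G. Sperone, Long-time behavior of an anisotropic rigid body interacting with a Poiseuille flow in an unbounded 2D channel, arXiv:2406.01092.

\bibitem{CT} I. S. Ciuperca and J. I. Tello, Lack of contact in a lubricated system, {\it Quart. Appl. Math.} 69 (2011), 357--378; arXiv:0902.4299.

\bibitem{CB} I. L. Claeys and J. F. Brady, Lubrication singularities of the grand resistance tensor for two arbitrary particles, {\it PhysicoChem. Hydrodyn.} 11 (1989), 261--293.

\bibitem{CST} C. Conca, J. San Mart\'in and M. Tucsnak, Existence of solutions for the equations modelling the motion of a rigid body in a viscous fluid, {\it Comm. Partial Differential Equations} 25 (2000), 1019--1042.

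\bibitem{Cox} R. G. Cox, The motion of suspended particles almost in contact, {\it Int. J. Multiphase Flow} 1 (1974), 343--371.

\bibitem{DE} B. Desjardins and M. J. Esteban, Existence of weak solutions for the motion of rigid bodies in a viscous fluid, {\it Arch. Ration. Mech. Anal.} 146 (1999), 59--71.

\bibitem{GH} D. G\'erard-Varet and M. Hillairet, Regularity issues in the problem of fluid structure interaction, {\it Arch. Ration. Mech. Anal.} 195 (2010), 375--407.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hes} T. I. Hesla, {\it Collisions of smooth bodies in viscous fluids: a mathematical investigation}, Ph.D. thesis, University of Minnesota, 2004.

\bibitem{Hi} M. Hillairet, Lack of collision between solid bodies in a 2D incompressible viscous flow, {\it Comm. Partial Differential Equations} 32 (2007), 1345--1371.

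\bibitem{HT} M. Hillairet and T. Takahashi, Collisions in three-dimensional fluid structure interaction problems, {\it SIAM J. Math. Anal.} 40 (2009), 2451--2477.

\bibitem{Ho} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, {\it Math. Ann.} 117 (1941), 764--775.

\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, {\it Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

\bibitem{St} V. N. Starovoitov, Behavior of a rigid body in an incompressible viscous fluid near a boundary, in {\it Free Boundary Problems (Trento, 2002)}, Birkh\"auser, 2004, 313--327.

\end{thebibliography}

\end{document}
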